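\documentclass[12pt,fleqn]{article}
\usepackage{a4,enumitem,amsmath,amssymb,amsthm,mathtools}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{{\sc Problem}}
\numberwithin{equation}{theorem}
\setlist[enumerate]{label=\textup{(\roman*)}}

\DeclareMathOperator{\SOp}{\prescript{S}{}Op}
\DeclareMathOperator{\SRel}{\prescript{S}{}Rel}
\DeclareMathOperator{\SPol}{\prescript{S}{}Pol}
\DeclareMathOperator{\SInv}{\prescript{S}{}Inv}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\LOC}{LOC}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sgn}{Sgn}
\DeclareMathOperator{\pr}{pr}
\newcommand{\SSg}[1]{\prescript{S}{}{\langle #1\rangle}}
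\newcommand{\SRg}[1]{\prescript{S}{}{[#1]}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\let\rho=\varrho
\let\phi=\varphi
\let\kappa=\varkappa

\title{The Galois connection $\SPol$--$\SInv$\\ for arbitrary sets and semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jipsen, Lehtonen and P\"oschel proved that, for a finite set $A$ and a
finite monoid $S$, the closed sets of the Galois connection
$\SPol$--$\SInv$ are the $S$-preclones and the $S$-relational clones.
We determine both Galois closures for \emph{every} set $A$ and
\emph{every} semigroup $S$. For monoids, the closed sets are the locally
closed $S$-preclones and the locally closed $S$-relational clones that
admit infinitary superposition. We then find the exact range of validity
of the simpler descriptions of the relational closure. In particular, the
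classical formula ``generate, then close locally'' fails for every
infinite monoid with a zero. For $|A|\ge2$, the two original equalities
hold together only if $A$ is finite and $S$ is a finite monoid.
\end{abstract}

\section{Introduction}

The Galois connection between operations and relations is a basic tool of
clone theory. Its closed sets were found by Geiger \cite{Gei} and by
Bodnarchuk, Kaluzhnin, Kotov and Romov \cite{BKKR} for finite base sets,
and by Szab\'o \cite{Sza} and P\"oschel \cite{Poe} in general. Jipsen,
Lehtonen and P\"oschel \cite{JLP} introduced a signed version in which the
arguments of an operation carry labels from a monoid $S$, such as
``monotone'' and ``antitone''. Their main result
\cite[Theorems~4.1 and~4.6]{JLP} is the pair of equalities
\[
  \SPol\SInv F=\SSg{F},\qquad \SInv\SPol Q=\SRg{Q},
  \tag{$*$}
\]
proved under the standing assumption that both the base set $A$ and the
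monoid $S$ are finite. They ask whether the theory extends to semigroups
\cite[Section~6]{JLP}. The sequel \cite{JLP2} concentrates on the case
$|A|=|S|=2$.

Natural examples violate each of the three hypotheses. Ordered algebras
are often infinite. If the label of an argument is the time that a gate
needs to react to it, then $S=(\N,+)$; sequences of relations were used
for circuits with uniform delays by Hikita and Nozaki \cite{HN}. If all
delays are positive, then $S$ has no unit.

In this paper we remove all three hypotheses. Section~\ref{sec2} contains
the definitions and Section~\ref{sec3} the preparatory lemmata. In
Section~\ref{sec4} we describe both Galois closures for arbitrary $A$ and
$S$ (Theorems~\ref{ThmI} and~\ref{ThmII}). If $S$ has a left identity
$e$, the relational description simplifies (Theorem~\ref{ThmIII}):
\begin{center}\small
\begin{tabular}{|l|l|}\hline
$\SInv\SPol Q$ is always & provided that\\\hline
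the least locally closed complete &\\
\quad $S$-relational clone containing $Q$ & (no condition)\\
the least locally closed &\\
\quad $S$-relational clone containing $Q$ & $A$ is countable\\
$\LOC\SRg{Q}_\infty$ & (F) holds\\
$\LOC\SRg{Q}$ & (F) holds and $A$ is finite\\
$\SRg{Q}$ & $A$ and $S$ are finite\\\hline
\end{tabular}
\end{center}
Here ``complete'' and the subscript $\infty$ refer to infinitary
superposition, $\LOC$ is the local closure, and (F) says that each
equation $xv=t$ has only finitely many solutions $x\in Se$.

In Section~\ref{sec5} we prove that for $|A|\ge2$ every one of these
conditions, including the existence of a left identity, is necessary
(Theorem~\ref{ThmIV}). For operations, right identities take over this
role. If $A$ and $S$ are finite and $|A|\ge2$, the first equality in
$(*)$ holds for all $F$ exactly when $S$ is a monoid or has at least two
right identities (Theorem~\ref{ThmV}). Section~\ref{sec6} contains a
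variant of the Galois connection and an open problem.

Several tools are borrowed. Local closure and infinitary superposition
come from the unsigned theory \cite{Gei,Sza,Poe}, and we claim nothing new
for $|S|=1$. Our interpolation rule adapts the relaxation of relation
pairs used by Pippenger \cite{Pip}, Couceiro and Foldes \cite{CF},
Lehtonen, P\"oschel and Waldhauser \cite{LPW}, and Behrisch \cite{Beh}.
The use of self-intersections to pass from one component of an
$S$-relation to all of them is taken from \cite[Theorem~4.6]{JLP}. Our
proofs do not rely on $(*)$.

\section{$S$-preclones and $S$-relational clones for a semigroup $S$}
\label{sec2}

From now on, $A$ is a nonempty set and $S$ is a nonempty semigroup, both
of any cardinality. A \emph{left identity} $e$ satisfies $es=s$, and a
\emph{right identity} $u$ satisfies $su=s$, for all $s\in S$. If both
exist, they coincide and $S$ is a monoid. We write $S^+:=S\cup\{\iota\}$
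for $S$ with a new unit $\iota$ adjoined.

\begin{definition}[$S$-operations]
An \emph{$S$-operation} is a map $g\colon A^n\to A$, $n\ge1$, together
with a \emph{signum} $\sgn(g)=(s_1,\dots,s_n)\in S^n$. Put
$\Sgn(g):=\{s_1,\dots,s_n\}$. The set of all $S$-operations is $\SOp(A)$,
and $\id^s$ is the identity map with signum $(s)$.

Let $\sgn(g)=(s_1,\dots,s_n)$, $\sgn(f)=(t_1,\dots,t_k)$ and $v\in S$. The
\emph{composition} $f\circ g$ is obtained by substituting $g$, on new
variables, for the first argument of $f$. Its signum is
$(s_1t_1,\dots,s_nt_1,t_2,\dots,t_k)$. Suppose that
\[
  g(x_1,\dots,x_n)=f(x_{\pi1},\dots,x_{\pi k})
\]
for a map $\pi\colon\{1,\dots,k\}\to\{1,\dots,n\}$. Then $g$ is a
\emph{minor} of $f$ if $s_{\pi j}=t_j$ for all $j$, and a
\emph{$v$-minor} of $f$ if $s_{\pi j}v=t_jv$ for all $j$. We call $g$ a
\emph{$v$-projection} if $g(x_1,\dots,x_n)=x_i$ for some $i$ with
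$s_iv=v$. For $F\subseteq\SOp(A)$, let $M_v(F)$ consist of all
$v$-projections and all $v$-minors of members of $F$.
\end{definition}

\begin{definition}[$S$-preclones]
An \emph{$S$-preclone} is a subset of $\SOp(A)$ that is closed under
minors and composition and contains $\id^e$ for every left identity $e$.
The least $S$-preclone containing $F$ is denoted by $\SSg{F}$.
\end{definition}

For monoids this agrees with \cite[Definition~2.3]{JLP}, because the
operations $\zeta,\tau,\nabla^s,\Delta$ used there generate exactly the
minors. By permuting arguments, one can compose at any position.

\begin{definition}[$S$-relations]
An $m$-ary \emph{$S$-relation}, $m\ge1$, is a family
$\rho=(\rho_s)_{s\in S}$ of subsets of $A^m$. We identify it with
$\{(s,r)\mid r\in\rho_s\}\subseteq S\times A^m$; inclusions, unions,
intersections and finiteness refer to this set. The set of all
$S$-relations is $\SRel(A)$. For $R\subseteq A^m$, the $S$-relation with
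all components equal to $R$ is written $\overline R$. The \emph{index
translation} and the \emph{self-intersection} by $v\in S$ are given by
\[
  (\mu_v\rho)_s:=\rho_{sv},\qquad
  (\sqcap^v\rho)_t:=\bigcap\{\rho_s\mid s\in S,\ sv=t\},
\]
where the empty intersection is $A^m$. Note that
\begin{equation}\label{adj}
  \rho\subseteq\sqcap^v\sigma\iff\mu_v\rho\subseteq\sigma,
  \qquad\text{and}\qquad
  (\sqcap^v\sigma)_v\subseteq\sigma_e\ \text{ if } ev=v.
\end{equation}
\end{definition}

\begin{definition}[$S$-relational clones]
Let $Y$ be a set of variables and $\by\in Y^m$. For $i$ in an index set
$I$, let $\theta^i$ be an $m_i$-ary $S$-relation and $\bz_i\in Y^{m_i}$.
These data define the \emph{superposition} $\sigma$ with
\[
  \sigma_s:=\{\alpha(\by)\mid \alpha\colon Y\to A,\
  \alpha(\bz_i)\in\theta^i_s\text{ for all }i\in I\}.
\]
It is \emph{finitary} if $Y$ and $I$ are finite. An
\emph{$S$-relational clone} is a subset of $\SRel(A)$ that contains the
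empty $S$-relations and is closed under finitary superpositions and all
$\mu_v$ and $\sqcap^v$. It is \emph{complete} if it is closed under all
superpositions, and hence under arbitrary intersections. We write
$\SRg{Q}$ and $\SRg{Q}_\infty$ for the least $S$-relational clone and the
least complete one containing $Q$.
\end{definition}

Finitary superpositions are componentwise primitive positive definitions.
So for monoids $\SRg{Q}$ has the same meaning as in \cite{JLP}; see
Remark~2.14 there.

\begin{definition}[Local closures]
An $n$-ary $S$-operation $g$ belongs to $\Loc F$ if on each finite subset
of $A^n$ it agrees with a member of $F$ of the same signum. An $m$-ary
$S$-relation $\rho$ belongs to $\LOC Q$ if for each finite
$W\subseteq S\times A^m$ there is an $m$-ary $\sigma\in Q$ with
$\sigma\cap W=\rho\cap W$. Sets fixed by these operators are
\emph{locally closed}.
\end{definition}

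Every directed union of members of $Q$ lies in $\LOC Q$. If $Q$ is closed
under finite intersections, then all intersections of members of $Q$ lie
in $\LOC Q$ as well.

\section{Invariant $S$-relations and $S$-polymorphisms}\label{sec3}

\begin{definition}[$S$-preservation]
Let $\sgn(f)=(s_1,\dots,s_n)$. We say that $f$ \emph{preserves $\rho$ at
$v\in S$} if
\[
  f(\rho_{s_1v},\dots,\rho_{s_nv})\subseteq\rho_v,
\]
where $f$ acts on tuples coordinatewise. As in
\cite[Definition~3.4]{JLP}, $f$ \emph{preserves} $\rho$ if it does so at
every $v\in S$. The set $\SPol Q$ consists of the $S$-operations that
preserve all $\rho\in Q$, and $\SInv F$ consists of the $S$-relations
preserved by all $f\in F$.
\end{definition}

\begin{lemma}\label{basic}
Let $F\subseteq\SOp(A)$ and $Q\subseteq\SRel(A)$.
\begin{enumerate}
\item If all members of $F$ preserve $\rho$ at $v$, then so do all members
of $\Loc M_v(F)$.
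\item $\SPol Q$ is a locally closed $S$-preclone.
\item $\SInv F$ is a locally closed complete $S$-relational clone.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A $v$-projection preserves everything at $v$. Let $g$ be a $v$-minor
of $f\in F$ via $\pi$, and let $r_i\in\rho_{s_iv}$. Then
$r_{\pi j}\in\rho_{t_jv}$, so
$g(r_1,\dots,r_n)=f(r_{\pi1},\dots,r_{\pi k})\in\rho_v$. Finally, a failure
of preservation involves only finitely many values of an operation.

(ii) By (i), $\SPol Q$ is locally closed, is closed under minors, and
contains $\id^e$ for each left identity $e$. If $g$ preserves $\rho$ at
$t_1v$ and $f$ preserves $\rho$ at $v$, where $t_1$ is the first signum of
$f$, then $f\circ g$ preserves $\rho$ at $v$ by associativity.

(iii) Let $f\in F$ have signum $(s_1,\dots,s_n)$. Let $\sigma$ be a
superposition of invariant $S$-relations, and let $\alpha_j\colon Y\to A$
witness $r_j\in\sigma_{s_jv}$. Then the map
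$y\mapsto f(\alpha_1(y),\dots,\alpha_n(y))$ witnesses
$f(r_1,\dots,r_n)\in\sigma_v$.

Let $\rho$ be invariant. Preserving $\mu_v\rho$ at $s$ means preserving
$\rho$ at $sv$. If $r_j\in(\sqcap^v\rho)_{s_jt}$ and $sv=t$, then
$r_j\in\rho_{s_js}$, whence $f(r_1,\dots,r_n)\in\rho_s$. So
$\sqcap^v\rho$ is invariant too. Empty $S$-relations are invariant.
Finally, a failure of invariance involves only finitely many points of
$S\times A^m$.
\end{proof}

\begin{lemma}[{cf.\ \cite[Proposition~3.13]{JLP}}]\label{Gamma}
For $F\subseteq\SOp(A)$ and $\chi\in\SRel(A)$, the $S$-relation $\Gamma$
with
\[
  \Gamma_w:=\chi_w\cup\{f(r_1,\dots,r_k)\mid f\in\SSg{F},\
  \sgn(f)=(t_1,\dots,t_k),\ r_j\in\chi_{t_jw}\}
\]
belongs to $\SInv F$.
\end{lemma}

\begin{proof}
Let $f\in F$ have signum $(t_1,\dots,t_k)$, and let $r_j\in\Gamma_{t_jw}$.
If $r_j\notin\chi_{t_jw}$, write $r_j=f_j(r_{j1},r_{j2},\dots)$ with
$f_j\in\SSg{F}$ of signum $(t_{j1},t_{j2},\dots)$ and
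$r_{jl}\in\chi_{t_{jl}t_jw}$. Substitute these $f_j$ into $f$ and leave
the other arguments unchanged. The new arguments have signa $t_{jl}t_j$, so
the resulting member of $\SSg{F}$ shows that
$f(r_1,\dots,r_k)\in\Gamma_w$.
\end{proof}

When $S$ has no left identity, we need primitive positive formulas that
can also be evaluated at the adjoined unit.

\begin{definition}[Formulas]
An $m$-ary \emph{formula $\phi$ over $Q$} consists of a set $Y$, a tuple
$\by\in Y^m$, and a set of \emph{atoms} $(\theta,w,\bz)$. Here $\theta$ is
a member of $Q$ or an empty $S$-relation, $w\in S$, and $\bz$ is a tuple
over $Y$ whose length is the arity of $\theta$. For $s\in S^+$ put
\[
  \phi_s:=\{\alpha(\by)\mid\alpha\colon Y\to A,\
  \alpha(\bz)\in\theta_{sw}\text{ for all atoms }(\theta,w,\bz)\},
\]
and let $\widehat\phi:=(\phi_s)_{s\in S}$. The formula is \emph{finite} if
it has finitely many variables and atoms.
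\end{definition}

The $S$-relation $\widehat\phi$ is a superposition of the $\mu_w\theta$.
So it lies in $\SRg{Q}_\infty$, and in $\SRg{Q}$ if $\phi$ is finite. If
$e$ is a left identity, then $\phi_e=\phi_\iota$ and $\phi_{se}=\phi_s$.

\begin{lemma}\label{canon}
Let $\lambda=(s_1,\dots,s_n)\in S^n$.
\begin{enumerate}
\item If $f\in\SPol Q$ has signum $\lambda$, then
$f(\phi_{s_1},\dots,\phi_{s_n})\subseteq\phi_\iota$ for every formula
$\phi$ over $Q$.
\item For $r_1,\dots,r_n\in A^m$ there is a formula $\phi$ over $Q$ with
$r_i\in\phi_{s_i}$ for all $i$ and
\[
  \phi_\iota=\{f(r_1,\dots,r_n)\mid f\in\SPol Q,\ \sgn(f)=\lambda\}.
\]
If $A$ is finite, then $\phi$ can be chosen finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply $f$ pointwise to witnessing assignments. The resulting
assignment satisfies each atom $(\theta,w,\bz)$, because $f$ preserves
$\theta$ at $w$.

(ii) Let $Y:=A^n$. For a tuple $\bz$ over $Y$, let $\bz^{(i)}$ be the tuple
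of the $i$-th coordinates of its entries. Choose $\by$ with
$\by^{(i)}=r_i$ for all $i$. As atoms take all $(\theta,w,\bz)$ with
$\theta\in Q$ and $\bz^{(i)}\in\theta_{s_iw}$ for all $i$. The $i$-th
projection $Y\to A$ witnesses $r_i\in\phi_{s_i}$. A map $f\colon Y\to A$
satisfies all atoms at $\iota$ exactly when $f$, with signum $\lambda$,
belongs to $\SPol Q$. Moreover, $f(\by)=f(r_1,\dots,r_n)$.

If $A$ is finite, there are only finitely many maps $Y\to A$. For each map
that violates an atom at $\iota$, keep one such atom, and discard the rest.
This does not change $\phi_\iota$ and can only enlarge the $\phi_{s_i}$.
\end{proof}

\section{The Galois closures}\label{sec4}

We begin with the closure on the side of operations.

\begin{theorem}\label{ThmI}
For every set $A$, every semigroup $S$ and every $F\subseteq\SOp(A)$,
\[
  \SPol\SInv F=\bigcap_{v\in S}\Loc M_v(\SSg{F}).
\]
\end{theorem}

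\begin{proof}
The inclusion ``$\supseteq$'' follows from Lemma~\ref{basic}(i),(ii).
Conversely, let $g\in\SPol\SInv F$ have signum $(s_1,\dots,s_n)$, let
$v\in S$, and let $D\subseteq A^n$ be finite and nonempty. Write the
elements of $D$ as the rows of a matrix with columns
$\kappa_1,\dots,\kappa_n$. Put $\chi:=\{(s_iv,\kappa_i)\mid 1\le i\le n\}$,
and form $\Gamma$ as in Lemma~\ref{Gamma}. Since $g$ preserves $\Gamma$ at
$v$, we have $g(\kappa_1,\dots,\kappa_n)\in\Gamma_v$.

If this tuple lies in $\chi_v$, it equals some $\kappa_i$ with $s_iv=v$.
Then $g$ agrees on $D$ with a $v$-projection. Otherwise it equals
$f(\kappa_{\pi1},\dots,\kappa_{\pi k})$, where $f\in\SSg{F}$ has signum
$(t_1,\dots,t_k)$ and $s_{\pi j}v=t_jv$ for all $j$. Then $g$ agrees on $D$
with a $v$-minor of $f$. In both cases the interpolating operation has the
signum of $g$.
\end{proof}

\begin{corollary}\label{monoid}
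If $S$ is a monoid, then $\SPol\SInv F=\Loc\SSg{F}$. If moreover $A$ is
finite, then $\SPol\SInv F=\SSg{F}$, whatever the cardinality of $S$.
\end{corollary}

\begin{proof}
For the unit $e$ we have $M_e(\SSg{F})=\SSg{F}$. Apply Theorem~\ref{ThmI}
and Lemma~\ref{basic}(ii).
\end{proof}

We turn to the relational side.

\begin{definition}[Interpolation]
An $S$-relation $\rho$ belongs to $\Int Q$ if for every $v\in S$ and every
finite $B\subseteq\mu_v\rho$ there is a formula $\phi$ over $Q$ with
\[
  B\subseteq\widehat\phi\qquad\text{and}\qquad\phi_\iota\subseteq\rho_v.
\]
\end{definition}

\begin{theorem}\label{ThmII}
For every set $A$, every semigroup $S$ and every $Q\subseteq\SRel(A)$,
\[
  \SInv\SPol Q=\Int Q.
\]
If $A$ is finite, then finite formulas suffice. If $A$ and $S$ are finite,
then $\rho\in\SInv\SPol Q$ if and only if there are finite formulas
$\phi^v$ $(v\in S)$ over $Q$ such that
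\[
  \phi^v_\iota\subseteq\rho_v\subseteq
  \bigcap\{\phi^w_s\mid s,w\in S,\ sw=v\}\qquad\text{for all }v\in S.
\]
\end{theorem}

\begin{proof}
Let $\rho\in\Int Q$, let $f\in\SPol Q$ have signum $(s_1,\dots,s_n)$, and
let $r_i\in\rho_{s_iv}$. Choose $\phi$ for
$B:=\{(s_i,r_i)\mid 1\le i\le n\}$. By Lemma~\ref{canon}(i),
$f(r_1,\dots,r_n)\in\phi_\iota\subseteq\rho_v$. Hence $\rho$ is invariant.

Conversely, let $\rho\in\SInv\SPol Q$ and
$B=\{(s_i,r_i)\mid 1\le i\le n\}\subseteq\mu_v\rho$. If $B$ is empty, take
a finite formula with an empty $S$-relation in an atom. Otherwise take
$\phi$ from Lemma~\ref{canon}(ii). Then $B\subseteq\widehat\phi$, and
$\phi_\iota\subseteq\rho_v$ because $\SPol Q$ preserves $\rho$ at $v$.

If $A$ and $S$ are finite, it is enough to consider $B=\mu_v\rho$, which
gives the last statement.
\end{proof}

If $S$ has a left identity, interpolation can be replaced by the
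operations of Section~\ref{sec2}. In the next lemma, the local closure is
applied \emph{before} the self-intersections. We shall see in
Section~\ref{sec5} that this order matters.

\begin{lemma}\label{key}
Let $e$ be a left identity of $S$, and let $R$ be an $S$-relational clone
closed under arbitrary intersections. Assume that $R$ is complete or that
$A$ is countable. Then every $\rho\in\SInv\SPol R$ has the form
\[
  \rho=\bigcap_{v\in S}\sqcap^v\sigma^v\qquad\text{with }\sigma^v\in\LOC R.
\]
\end{lemma}

\begin{proof}
For a finite $S$-relation $B$, let $\gamma(B)$ be the least member of $R$
of the same arity that contains $B$. We claim that
\begin{equation}\label{claim}
  \gamma(B)_e\subseteq\rho_v\qquad
  \text{for all $v\in S$ and all finite }B\subseteq\mu_v\rho.
\end{equation}
Granting this, let $\sigma^v$ be the directed union of these $\gamma(B)$.
Then $\sigma^v\in\LOC R$, $\mu_v\rho\subseteq\sigma^v$ and
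$\sigma^v_e\subseteq\rho_v$. By \eqref{adj},
$\rho\subseteq\sqcap^v\sigma^v$ and $(\sqcap^v\sigma^v)_v\subseteq\rho_v$,
and the lemma follows.

If $R$ is complete, choose $\phi$ for $v$ and $B$ by Theorem~\ref{ThmII}.
Then $\widehat\phi\in R$, so
$\gamma(B)_e\subseteq\phi_e=\phi_\iota\subseteq\rho_v$.

Now let $A$ be countable. We use the usual one-point extension argument.
As $\gamma(\emptyset)=\emptyset$, we may assume that
$B=\{(s_i,r_i)\mid 1\le i\le n\}$ with $n\ge1$ and $r_i\in A^m$. For a
finite tuple $\bz$ over $A^n$, put
\[
  G(\bz):=\gamma(\{(s_i,\bz^{(i)})\mid 1\le i\le n\}),
\]
with $\bz^{(i)}$ as in the proof of Lemma~\ref{canon}. If $\pr$ is any
selection of coordinates, with repetitions allowed, then
\begin{equation}\label{proj}
  G(\pr\bz)=\pr G(\bz).
\end{equation}
Indeed, $\pr G(\bz)$ belongs to $R$ and contains the generators of
$G(\pr\bz)$. Conversely, the preimage of $G(\pr\bz)$ under $\pr$ belongs to
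$R$ and contains the generators of $G(\bz)$.

List $A^n$ as $z_1,z_2,\dots$, with repetitions allowed, so that
$(z_1,\dots,z_m)^{(i)}=r_i$ for all $i$. Let
$(a_1,\dots,a_m)\in\gamma(B)_e=G(z_1,\dots,z_m)_e$. By \eqref{proj}, we can
choose $a_{m+1},a_{m+2},\dots$ successively so that
$(a_1,\dots,a_p)\in G(z_1,\dots,z_p)_e$ for all $p\ge m$. By \eqref{proj}
again, $z_j=z_l$ implies $a_j=a_l$, and the operation $f$ defined by
$f(z_j):=a_j$ satisfies $f(\bz)\in G(\bz)_e$ for every $\bz$.

Give $f$ the signum $(s_1,\dots,s_n)$. If $\theta\in R$, $w\in S$ and
$\bz^{(i)}\in\theta_{s_iw}$ for all $i$, then
$G(\bz)\subseteq\mu_w\theta$, and so $f(\bz)\in\theta_{ew}=\theta_w$. Thus
$f\in\SPol R$. Consequently
$(a_1,\dots,a_m)=f(r_1,\dots,r_n)\in\rho_v$, which proves \eqref{claim}.
\end{proof}

For a left identity $e$, consider the condition
\[
  \text{the set }\{x\in Se\mid xv=t\}\text{ is finite for all }v,t\in S.
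  \tag{F}
\]
It holds for finite monoids, for groups and for free monoids. It fails for
every infinite monoid with a zero.

\begin{theorem}\label{ThmIII}
Let $S$ have a left identity $e$.
\begin{enumerate}
\item The Galois closed sets of $S$-relations are exactly the locally
closed complete $S$-relational clones.
\item If $A$ is countable, they are exactly the locally closed
$S$-relational clones.
\item If \textup{(F)} holds, then $\SInv\SPol Q=\LOC\SRg{Q}_\infty$ for
all $Q$.
\item If \textup{(F)} holds and $A$ is finite, then
$\SInv\SPol Q=\LOC\SRg{Q}$ for all $Q$.
\item If $A$ and $S$ are finite, then $\SInv\SPol Q=\SRg{Q}$ for all $Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
One half of each statement is Lemma~\ref{basic}(iii). A locally closed
$S$-relational clone is closed under arbitrary intersections, so
Lemma~\ref{key} gives the other half of (i) and (ii).

For (iii) and (iv), let $\rho\in\SInv\SPol Q$ be $m$-ary, and let
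$W\subseteq S\times A^m$ be finite and nonempty. Put $B:=\rho\cap W$, and
let $V$ be the set of first coordinates of the points of $W$. For $v\in V$,
the set
\[
  B^v:=\{(s,r)\in\mu_vB\mid s\in Se\}
\]
is finite by (F). Theorem~\ref{ThmII} gives a formula $\phi^v$ over $Q$
with $B^v\subseteq\widehat{\phi^v}$ and
$\phi^v_e=\phi^v_\iota\subseteq\rho_v$. If $(s,r)\in\mu_vB$, then
$(se,r)\in B^v$, so $r\in\phi^v_{se}=\phi^v_s$. Thus
$\mu_vB\subseteq\widehat{\phi^v}$. By \eqref{adj}, the $S$-relation
\[
  \sigma:=\bigcap_{v\in V}\sqcap^v\widehat{\phi^v}
\]
contains $B$ and satisfies $\sigma_v\subseteq\rho_v$ for $v\in V$. Hence
$\sigma\cap W=\rho\cap W$. We have $\sigma\in\SRg{Q}_\infty$. For finite
$A$ the formulas can be chosen finite, and then $\sigma\in\SRg{Q}$.

Statement (v) follows from (iv), since $\LOC$ has no effect if $A$ and $S$
are finite.
\end{proof}

The following consequence is a signed version of a theorem of Bodirsky and
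Ne\v set\v ril \cite{BN}. It applies, for instance, to the pair
$(\le,\ge)$ on the rationals with $S=\{+,-\}$.

\begin{corollary}
Let $A$ be countable and let $S$ be finite with a left identity. Suppose
that all components of the members of $Q$ are invariant under a permutation
group on $A$ with finitely many orbits on each $A^m$. Then
$\SInv\SPol Q=\SRg{Q}$.
\end{corollary}

\begin{proof}
The components of the members of $\SRg{Q}$ are invariant under the same
group. So $\SRg{Q}$ is finite in each arity, and hence locally closed.
Apply Theorem~\ref{ThmIII}(ii).
\end{proof}

\section{The range of the simpler descriptions}\label{sec5}

In this section we assume $|A|\ge2$ and fix distinct elements $0,1\in A$.
We first show that no hypothesis of Theorem~\ref{ThmIII} can be weakened.

\begin{theorem}\label{ThmIV}
Each of the five conclusions of Theorem~\ref{ThmIII} holds if and only if
$S$ has a left identity and the hypothesis of the respective item is
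satisfied.
\end{theorem}

\begin{proof}
Only necessity remains to be proved. Write $\Delta_A$ for the equality
relation.

\emph{All five conclusions require a left identity.} Let $Q$ consist of the
$S$-relations whose components are invariant under all permutations of $A$.
This is a locally closed complete $S$-relational clone. Suppose that $S$
has no left identity, and let $f\in\SPol Q$ have signum $(s_1,\dots,s_n)$.
Given $i$, choose $v$ with $s_iv\ne v$. Define $\theta\in Q$ by
$\theta_v:=\Delta_A$ and $\theta_w:=A^2$ for $w\ne v$. Since $f$ preserves
$\theta$ at $v$, it does not depend on its $i$-th argument. So every
$f\in\SPol Q$ is constant. Hence $\overline{\Delta_A\cup\{(0,1)\}}$ lies in
$\SInv\SPol Q$, but it does not lie in $Q$.

\emph{Conclusion \textup{(ii)} requires $A$ to be countable.} Let $A$ be
uncountable, let $C\subseteq A$ be countably infinite, and let $E$ be the
equivalence relation with classes $C$ and $A\setminus C$. Let $Q$ consist
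of the $S$-relations whose components are first-order definable in $(A;E)$
without parameters. This structure has quantifier elimination. So there are
only finitely many definable relations of each arity, and $C$ is not among
them. It follows that $Q$ is a locally closed $S$-relational clone and that
$\overline C\notin Q$. However, $x\in C$ if and only if there are
$\aleph_1$ distinct elements not $E$-related to $x$. So $\overline C$ is a
superposition of members of $Q$, and $Q$ is not Galois closed.

\emph{Conclusions \textup{(iii)} and \textup{(iv)} require \textup{(F)}.}
Let $e$ be a left identity, and suppose that
$U:=\{x\in Se\mid xv=t\}\cup\{e\}$ is infinite. Let $Q$ consist of all
$\theta$ such that, for every $w\in S$,
\[
  \bigl(\theta_{xw}\ne\emptyset\text{ for all }x\in U\bigr)
  \implies(0,\dots,0)\in\theta_w.
\]
This set contains the empty $S$-relations and is closed under index
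translations. It is closed under superpositions: if the premise holds for a
superposition, then it holds for all constituents, and the constant
assignment $0$ is a witness. It is also closed under self-intersections.
Indeed, if the premise holds for $\sqcap^{p}\theta$ at $w$, then it holds
for $\theta$ at every $s$ with $sp=w$. Thus $Q=\SRg{Q}=\SRg{Q}_\infty$.

Let $f\in\SPol Q$ have signum $(s_1,\dots,s_n)$. Define a unary $\theta$ by
$\theta_e:=\{1\}$, by $\theta_w:=\{0,1\}$ for
$w\in\{s_1e,\dots,s_ne\}\setminus\{e\}$, and by $\theta_w:=\emptyset$
otherwise. At $w=e$ the premise fails, because $Ue=U$ is infinite. At
$w\ne e$ the premise implies $\theta_w=\theta_{ew}\ne\emptyset$, and then
$0\in\theta_w$. So $\theta\in Q$, and preservation at $e$ gives
$f(1,\dots,1)=1$. Hence $\overline{\{1\}}\in\SInv\SPol Q$. On the other
hand, $Uv=\{t,v\}$, so every unary $\sigma\in Q$ with
$1\in\sigma_t\cap\sigma_v$ has $0\in\sigma_v$. Therefore
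$\overline{\{1\}}\notin\LOC Q$.

\emph{Conclusion \textup{(iv)} requires $A$ to be finite.} On an infinite
$A$ take a digraph $E$ with the following components: an infinite directed
path starting at $b$; a vertex $a$ from which otherwise disjoint directed
paths of all finite lengths start; and possibly isolated vertices. Let
$Q:=\{\overline E\}$. By induction, each member of $\SRg{Q}$ has only
finitely many distinct components, each of them empty or definable from $E$
by a finite primitive positive formula. A unary relation of this kind that
contains $b$ also contains $a$: move the finitely many witnesses on the
infinite path to a long path starting at $a$. The set $P$ of vertices at
which an infinite walk starts contains $b$ but not $a$. Hence
$\overline P\notin\LOC\SRg{Q}$, although $\overline P$ is a superposition
of $\overline E$.

\emph{Conclusion \textup{(v)} requires $A$ and $S$ to be finite.} Suppose
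that $\kappa:=|S\times A|$ is infinite, and let $Q$ be the set of finite
$S$-relations. Then $|\SRg{Q}|=\kappa$, whereas
$\SInv\SPol Q\supseteq\LOC Q=\SRel(A)$ has cardinality $2^\kappa$.
\end{proof}

\begin{remark}
The set $Q$ in the first step of this proof is closed under every operation
on $S$-relations, finitary or not, that commutes with the permutations of
$A$. So without a left identity, no family of such operations describes the
Galois closed sets, even together with $\LOC$. In particular, adding
further logical operations cannot replace the interpolation in
Theorem~\ref{ThmII}.
\end{remark}

For operations we ask when Theorem~\ref{ThmI} reduces to the statement
\[
  \SPol\SInv F=\Loc\SSg{F}\quad\text{for all }F\subseteq\SOp(A).
  \tag{L}
\]
For finite $A$ this is the first equality of $(*)$. We need a Boolean
function that cannot be recovered from functions which each miss many
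variables.

\begin{lemma}\label{rigid}
Let $q\ge2$, let $N$ be sufficiently large, and divide $n:=qN$ variables
into $q$ blocks of size $N$. There is a function
$g_0\colon\{0,1\}^n\to\{0,1\}$ with the following property. If each of
$h_1,\dots,h_n\colon\{0,1\}^n\to\{0,1\}$ is independent of all variables of
some block, and some $h_j$ is independent of $x_j$, then
$g_0(h_1,\dots,h_n)\ne g_0$. Moreover, $g_0$ depends on all its variables.
\end{lemma}

\begin{proof}
Choose $g_0$ uniformly at random, and fix such a tuple
$h=(h_1,\dots,h_n)$, viewed as a self-map of $\{0,1\}^n$. Of two points
that differ only in coordinate $j$, at most one is fixed by $h$. So the
graph with edges $\{a,h(a)\}$ has at most $2^{n-1}$ one-point components,
and therefore at most $3\cdot2^{n-2}$ components. The equality
$g_0(h_1,\dots,h_n)=g_0$ means that $g_0$ is constant on components. It
thus has probability at most $2^{-2^{n-2}}$.

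There are at most $(q\,2^{2^{n-N}})^n$ tuples $h$, and
$n\log_2q+n2^{n-N}<2^{n-2}$ for large $N$. So a suitable $g_0$ exists. To
see that it depends on $x_j$, take $h_j:=0$ and $h_i:=x_i$ for $i\ne j$.
\end{proof}

\begin{theorem}\label{ThmV}\leavevmode
\begin{enumerate}
\item If $S$ is finite, then \textup{(L)} holds if and only if $S$ is a
monoid or has at least two right identities. Each of these conditions is
sufficient for infinite $S$ too.
\item If $S$ has a left identity, then \textup{(L)} holds if and only if
$S$ is a monoid.
\item If $S$ has no right identity and $|A|\ge3$, then \textup{(L)} holds
if and only if every finite $T\subseteq S$ is \emph{separated} by some
$v\in S$, in the sense that $sv\ne tv$ for all $t\in T$ and
$s\in S\setminus\{t\}$. This condition is sufficient for $|A|=2$ too.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{ThmI}, (L) fails as soon as there are a locally closed
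$S$-preclone $F$ and some $g\notin F$ with $g\in M_v(F)$ for all $v\in S$.
All counterexamples below are of this form.

(i) Monoids are covered by Corollary~\ref{monoid}. For a right identity
$u$, let $P_u$ be the set of projections onto an argument of signum $u$.
Then $M_u(\SSg{F})=\SSg{F}\cup P_u$. Since $P_u$ has finitely many members
of each signum, $\Loc M_u(\SSg{F})=(\Loc\SSg{F})\cup P_u$. Distinct right
identities give disjoint sets $P_u$, so (L) holds if there are two of them.

For the converse let $S$ be finite, and fix $\omega\ge1$ such that
$s^\omega$ is idempotent for every $s\in S$.

\emph{Case 1: $S$ has exactly one right identity $u$ and is not a monoid.}
Then $S$ has no left identity, and $K:=uS$ is a monoid with unit $u$. Put
\begin{align*}
  C&:=\{c\in K\mid c^{\omega+1}=c,\ c^\omega\ne u\},\\
  F&:=\{f\in\SOp(A)\mid u\in\Sgn(f),\ \Sgn(f)\cap C\ne\emptyset\}.
\end{align*}
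If $u\in\Sgn(f')$, then $\Sgn(f\circ f')\supseteq\Sgn(f)\cap K$. So $F$ is
a locally closed $S$-preclone. Let $g$ be a projection onto an argument of
signum $u$, with $\Sgn(g)=K\setminus C$. Then $g\notin F$, and $g$ is a
$v$-projection for every $v\in K$.

Let $v\notin K$ and put $x:=uv\in K$. Then $sv=sx$ for all $s\in S$. If
$x^\omega=u$, then $v^\omega$ is a right identity, so $v^\omega=u$ and
$uv=vu=v$, a contradiction. Hence $x^k\in C$ for all $k\ge\omega$, whereas
$x^0:=u\notin C$. Take the largest $k$ with $t:=x^k\notin C$, and put
$c:=x^{k+\omega}\in C$. Since $x^{k+1}\in C$, we get
\[
  cv=cx=(x^{k+1})^{\omega+1}=x^{k+1}=tx=tv.
\]
So $g$ is a $v$-minor of the first binary projection with signum $(u,c)$,
which belongs to $F$.

\emph{Case 2: $S$ has no right identity.} Then $|S|\ge2$. Also $Sv\ne S$
for every $v$, since otherwise $s\mapsto sv$ is a permutation and
$v^\omega$ is a right identity. Apply Lemma~\ref{rigid} with $q=|S|$, and
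index the blocks by $S$. Choose a retraction $\beta\colon A\to\{0,1\}$, and
let
\[
  g(x_1,\dots,x_n):=g_0(\beta x_1,\dots,\beta x_n),
\]
where the variables of block $s$ get signum $s$.

Let $H_s$ consist of the maps $\{0,1\}^n\to A$ that either are projections
onto a variable of block $s$, or depend only on variables from blocks in
$Ss$. Every member of $H_s$ is independent of some block. Define
\[
  F:=\{f\in\SOp(A)\mid g_0\notin f(H_{t_1},\dots,H_{t_k}),
  \text{ where }\sgn(f)=(t_1,\dots,t_k)\}.
\]
This set is closed under minors. It is locally closed because $\{0,1\}^n$
is finite. It contains every $\id^s$ because $g_0$ depends on all
variables. The members of $H_{t's}$ depend only on blocks in $Ss$, so
$f'(H_{t'_1s},\dots,H_{t'_ls})\subseteq H_s$ for every $S$-operation $f'$
of signum $(t'_1,\dots,t'_l)$. Hence $F$ is closed under composition.
Substituting the projections into $g$ shows that $g\notin F$.

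Let $v\in S$, and pick $p\notin Sv^\omega$. Let $t$ be the last member of
the sequence $p,pv,\dots,pv^\omega$ outside $Sv^\omega$, and put
$s:=tv^\omega$. As $tv\in Sv^\omega$, we have $sv=tv$. Moreover,
$t\notin\{s\}\cup Ss$. Obtain $f$ from $g$ by changing the signum of one
variable $x_j$ of block $t$ to $s$. Then $g$ is a $v$-minor of $f$. No
member of $H_s$ depends on $x_j$. So Lemma~\ref{rigid}, applied to
$\beta h_1,\dots,\beta h_n$ for any admissible $h_1,\dots,h_n$, shows that
$f\in F$.

(ii) Let $e$ be a left identity and suppose that $se\ne s$ for some $s$.
Let $F$ consist of those $f$ for which there is a left identity $e'$ such
that all essential arguments of $f$ have signa in $Se'$. Since each $Se'$
is a left ideal containing $e'$, this is an $S$-preclone. It is locally
closed because dependence on an argument is witnessed by two points.

Let $g$ have signum $(e,s)$ and depend on both arguments. If $e\in Se'$,
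then $e=ee'=e'$. As $s\notin Se$, it follows that $g\notin F$. But for
every $v$, $g$ is a $v$-minor of the same map with signum $(e,se)$, which
lies in $F$.

(iii) Assume that all finite sets are separated, and let
$g\in\SPol\SInv F$ have signum $(s_1,\dots,s_n)$. Choose $p_i$ with
$p_is_i\ne p_i$, and let $v$ separate $\{s_1,\dots,s_n,p_1,\dots,p_n\}$.
Then $p_is_iv\ne p_iv$, so $s_iv\ne v$ for all $i$. Thus no $v$-projection
has the signum of $g$, and every $v$-minor with this signum is a minor.
Theorem~\ref{ThmI} gives $g\in\Loc\SSg{F}$.

Conversely, let $T$ be a finite set that no $v$ separates, and let
$2\in A\setminus\{0,1\}$. By (ii) we may assume that $S$ has no left
identity. For a nonempty set $I$ of argument positions, let $c_I(x):=1$ if
$x_i=2$ for all $i\in I$, and $c_I(x):=0$ otherwise. Let $F$ consist of the
constant operations $0$ with all signa, and of all $c_I$ for which the set
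of signa at the positions in $I$ differs from $T$. Substituting a member of
$F$ at a position in $I$ yields the constant $0$. So $F$ is an
$S$-preclone. It is locally closed because it has finitely many members of
each signum.

Let $g:=c_{\{1,\dots,|T|\}}$, with a signum that lists $T$ without
repetition. Then $g\notin F$. Given $v$, take $t\in T$ and $s\ne t$ with
$sv=tv$. Replacing the signum $t$ by $s$ gives a member of $F$ of which $g$
is a $v$-minor.
\end{proof}

For example, (L) holds for the semigroup of positive integers under
addition. Combining the two sides, we obtain a converse to the main result
of \cite{JLP}.

\begin{corollary}
The Galois closed sets are exactly the locally closed $S$-preclones and the
locally closed complete $S$-relational clones if and only if $S$ is a
monoid. Both equalities $(*)$ hold for all $F$ and $Q$ if and only if $A$
is finite and $S$ is a finite monoid.
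\end{corollary}

\begin{proof}
Sufficiency follows from Corollary~\ref{monoid} and Theorem~\ref{ThmIII}.
By Theorem~\ref{ThmIV}, either relational statement forces a left identity,
and the second also forces $A$ and $S$ to be finite. If $S$ has a left
identity but is not a monoid, the proof of Theorem~\ref{ThmV}(ii) gives a
locally closed $S$-preclone that is not Galois closed.
\end{proof}

\section{Concluding remarks}\label{sec6}

Theorems~\ref{ThmI} and~\ref{ThmII} answer the question of \cite{JLP}
about semigroups while keeping its definitions of $S$-relation and
preservation. One may instead change the dual objects. The proofs of both
theorems use only that $S$ acts from the left on the set that indexes the
components. Take $S^+$ as this index set, and require no operations
$\id^e$ in an $S$-preclone. Then $v=\iota$ becomes available in
Theorem~\ref{ThmI}. There are no $\iota$-projections, and $\iota$-minors
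are minors. So for every semigroup, the Galois closed sets of operations
become exactly the locally closed sets that are closed under minors and
composition. For $|S|=1$ this is Behrisch's description of the locally
closed semiclones \cite{Beh}, for positive arities.

The two Galois closures are now known for all $A$ and $S$, and so is the
exact range of each simplification on the relational side. For operations,
Theorem~\ref{ThmV} does not decide in every case whether the formula of
Theorem~\ref{ThmI} shortens to (L).

\begin{problem}
Characterize the infinite semigroups without a left identity that satisfy
(L), in the two remaining cases: $S$ has exactly one right identity, or
$S$ has no right identity and $|A|=2$.
\end{problem}

\end{document}
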